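# The $C_{\rm st}$ conjecture for proper fibrations: the fixed part and projective families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colmez, Nizioł and Shao proved that the total space of a smooth proper family over a sufficiently small disc satisfies the $C_{\rm st}$ conjecture if and only if its period map is constant. We compute the obstruction to the conjecture for every proper morphism from a smooth variety to an arbitrary Stein or dagger affinoid curve, singular fibres allowed. It vanishes exactly when a $p$-adic theorem of the fixed part holds. We also answer their question on projective families over polydiscs. Finally, we show that a smooth projective family satisfying the conjecture over one small polydisc satisfies it after every Stein or dagger affinoid base change.

## 1. Introduction

Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field, and let $C=\widehat{\overline K}$. For a smooth dagger variety $X$ over $K$ and $r\ge j$, put

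$$\mathrm{HK}^{r,j}=(H^j_{\rm HK}(X_C)\otimes^\Box\mathbf B_{\rm st}^+)^{N=0,\varphi=p^r},\qquad \mathrm{DR}^j=H^j_{\rm dR}(X)\otimes_K^\Box\mathbf B_{\rm dR}^+,$$

$$F^{r,j}=H^jF^r(\mathrm R\Gamma_{\rm dR}(X)\otimes_K^{\mathrm L\Box}\mathbf B_{\rm dR}^+).$$

The $C_{\rm st}$ conjecture of [CN5] in degree $i$ asserts, for $r\ge i$, the exactness of

$$0\to H^i_{\text{proét}}(X_C,\mathbf Q_p(r))\to \mathrm{HK}^{r,i}\oplus F^{r,i}\to\mathrm{DR}^i\to0 .$$

By the basic comparison theorem [CN4], these sequences are pieces of a long exact sequence. So the conjecture in degree $i$ is equivalent to the vanishing, for $j=i-1$ and $j=i$, of

$$\mathrm{Ob}^{r,j}(X):=\operatorname{coker}\big(\pi^{r,j}:\mathrm{HK}^{r,j}\to \mathrm{DR}^j/\operatorname{Im}F^{r,j}\big).$$

**Conventions.** A *base* is a smooth geometrically connected space $S$ over $K$ that is Stein or dagger affinoid. In the dagger case, as in [CNS], a morphism $f:X\to S$ is the restriction of one over an affinoid neighbourhood. We write $f:X_h\to S_h$ for a cofinal system of such neighbourhoods, and cohomology is the colimit over $h$. Finite extensions of $K$ do not affect the conjecture, and we make them freely. *Projective* means proper with a relatively ample line bundle.

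For $f$ smooth and proper, $(\mathcal H^j,\nabla,F^\bullet)$ denotes relative de Rham cohomology, $\theta_j=\operatorname{gr}\nabla$ its Higgs field, and $\mathbb L^j=\mathrm R^jf_*\mathbf Q_p$. A dagger or open polydisc is *small* if all the $(\mathcal H^j,\nabla)$ are trivial on a neighbourhood of it.

### Known results

The conjecture holds for proper, Stein, dagger affinoid, algebraic and almost proper varieties, and for products of a proper and a Stein variety [CN5]. Proper fibrations over Stein bases were proposed as a next case in [CN26, Rem. 4.4]. The best results I know on this case are those of Colmez, Nizioł and Shao [CNS].

* For $f$ smooth and proper over a **small disc**, the conjecture holds in degree $i$ if and only if $\theta_{i-1}=\theta_i=0$, if and only if $\mathbb L^{i-1}$ and $\mathbb L^i$ are geometrically constant [CNS, Th. 4.9].
* Over small polydiscs these conditions remain necessary, but a non-projective example shows that they are not sufficient. Whether they suffice for projective $f$ is left open [CNS, §4.3].

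The recent theorem of [CGLN] concerns the opposite, étale-to-de Rham direction, with compact supports.

### New results

Let $f:X\to S$ be proper with $X$ smooth, and let $s\in S(K)$ be a point over which $f$ is smooth. Such a point exists after extending $K$, by generic smoothness [BH, Th. 1.1]. Define the *fixed part*

$$I^j=\operatorname{Im}\big(H^j_{\rm dR}(X)\to H^j_{\rm dR}(X_s)\big),\qquad F^aI^j=\text{the image of }F^aH^j_{\rm dR}(X).$$

Let $t_H(I^j)=\sum_a a\dim\operatorname{gr}^aI^j$. Let $t_N(I^j)$ be the sum of the Frobenius slopes on the corresponding image in Hyodo–Kato cohomology. Put

$$\delta_j=\dim_KI^j-\dim_{\mathbf Q_p}\operatorname{Im}\big(H^j_{\text{proét}}(X_C,\mathbf Q_p)\to H^j_{\text{ét}}(X_{s,C},\mathbf Q_p)\big).$$

**Theorem A.** *Let $S$ be any base of dimension one, let $X$ be smooth, and let $f:X\to S$ be proper. For $r\ge j$, the group $\mathrm{Ob}^{r,j}(X)$ is the group of $C$-points of a Banach–Colmez space of Dimension*

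$$\big(t_N(I^j)-t_H(I^j),\,-\delta_j\big).$$

*The following are equivalent:*

1. *$X$ satisfies the conjecture in degree $i$;*
2. *$t_H(I^j)=t_N(I^j)$ for $j=i-1,i$;*
3. *$\delta_{i-1}=\delta_i=0$.*

*If $f$ is smooth, then $F^aI^j=H^0(S,F^a\mathcal H^j)^{\nabla=0}$ and*

$$\delta_j=\dim_KH^0(S,\mathcal H^j)^{\nabla=0}-\dim_{\mathbf Q_p}H^0(S_C,\mathbb L^j).$$

We do not assume that $H^*_{\rm dR}(X)$ is finite dimensional. For a smooth family over a small disc, $I^j$ is the whole cohomology of the fibre, and Theorem A reduces to [CNS, Th. 4.9].

The next theorem answers the question of [CNS].

**Theorem B.** *Let $f:X\to S$ be smooth and proper over a small polydisc of any dimension.*

1. *Suppose $f$ is projective. Then $X$ satisfies the conjecture in degree $i$ if and only if $\theta_{i-1}=\theta_i=0$, if and only if $\mathbb L^{i-1}$ and $\mathbb L^i$ are geometrically constant.*
2. *Suppose only that one fibre $X_s$ is projective. Then $X$ satisfies the conjecture in all degrees if and only if all the $\theta_j$ vanish.*

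**Theorem C.** *Let $\mathcal X\to U$ be smooth and projective, with $U$ a smooth geometrically connected rigid variety of any dimension. For $i\ge1$, the following are equivalent:*

1. *$\theta_j=0$ for all $j\le i$;*
2. *for every base $S$ and every morphism $S\to U$, the variety $\mathcal X\times_US$ satisfies the conjecture in degrees $\le i$;*
3. *the same holds for one small polydisc $S$ that is open in $U$.*

**Corollary D.** *An elliptic curve $X\to S$ over a one-dimensional base violates the conjecture if and only if its $j$-invariant is nonconstant and $(\mathcal H^1,\nabla)$ is trivial.*

Section 7 contains two examples. The first shows that, without smallness, constancy of the period map is not necessary even over the closed unit disc. The second shows that Theorem A fails over two-dimensional bases.

Comparing the Fargues–Fontaine bundle of $X$ with that of a fibre is the idea of [CNS]. Over a small disc this comparison map is injective. Our main step is to show that over any affinoid curve its kernel has nonnegative slopes.

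## 2. Results used

We ignore Tate twists. Let $\mathrm{FF}$ be the Fargues–Fontaine curve, with its point $\infty$. Every vector bundle on it is a sum of stable bundles $\mathcal O(\lambda)$ [FF]. A bundle is *acyclic*, meaning $H^1=0$, exactly when its slopes are $\ge0$. If $\mathcal N\ne0$ has only negative slopes, then $H^1(\mathcal N)$ has Dimension $(-\deg\mathcal N,-\operatorname{rk}\mathcal N)$ and is infinite dimensional over $\mathbf Q_p$.

**(R1) The bundles** ([CN5]; see [CNS, §§1, 4.2]). Let $X$ be a smooth dagger variety. The image of $H^j_{\text{proét}}(X_C,\mathbf Q_p(r))$ in $\mathrm{HK}^{r,j}$ is $\ker\pi^{r,j}$.

Suppose $H^*_{\rm dR}(X)$ is finite dimensional, as it is for quasi-compact $X$ [GK]. Let $\mathcal E^j(X)$ be the bundle of $H^j_{\rm HK}(X_C)$, modified at $\infty$ by the lattice $F^0(H^j_{\rm dR}(X)\otimes\mathbf B_{\rm dR})$. Then, functorially in $X$,

$$\ker\pi^{r,j}=H^0(\mathcal E^j(X)),\qquad \mathrm{Ob}^{r,j}(X)=H^1(\mathcal E^j(X)).$$

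If $X$ is proper, then $\mathcal E^j(X)=H^j_{\text{ét}}(X_C,\mathbf Q_p)\otimes\mathcal O$. If $X$ is dagger affinoid, then $\mathcal E^j(X)$ is acyclic.

**(R2) Period sheaves** ([Bo1, Th. 1.8], [Bo2, Th. 1.4, Rem. 1.5, Th. 1.6]). The fundamental exact sequence of pro-étale sheaves

$$0\to\mathbf Q_p\to\mathbb B_e\oplus\mathbb B_{\rm dR}^+\to\mathbb B_{\rm dR}\to0\tag{1}$$

gives boundary maps $\partial:H^j(Y_C,\mathbb B_{\rm dR})\to H^{j+1}(Y_C,\mathbf Q_p)$. For $Y$ smooth and quasi-compact over $K$, Bosco gives natural and compatible identifications

$$\mathrm R\Gamma(Y_C,\mathbb B_{\rm dR})=\mathrm R\Gamma_{\rm dR}(Y)\otimes^{\mathrm L\Box}\mathbf B_{\rm dR},\qquad \mathrm R\Gamma(Y_C,\mathbb B_e)=(\mathrm R\Gamma_{\rm HK}(Y_C)\otimes^{\mathrm L\Box}\mathbf B_{\log}[1/t])^{N=0,\varphi=1}.$$

Under the first, $\mathbb B^+_{\rm dR}$ corresponds to $F^0$.

Let $X$ be smooth and proper over a dagger affinoid base, and pass to the colimit over the $X_h$. Then $H^j(X_C,\mathbb B_{\rm dR})=H^j_{\rm dR}(X)\otimes\mathbf B_{\rm dR}$. The image of $H^j(X_C,\mathbb B_e)$ in it is $H^0(\mathrm{FF}\setminus\infty,\mathcal E^j(X))$. The image of $H^j(X_C,\mathbb B_{\rm dR}^+)$ is the lattice $F^0$, by [CNS, Prop. A.1]. Therefore $\partial$ factors as

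$$H^j_{\rm dR}(X)\otimes\mathbf B_{\rm dR}\twoheadrightarrow H^1(\mathcal E^j(X))\hookrightarrow H^{j+1}(X_C,\mathbf Q_p).\tag{2}$$

**(R3) Smooth proper morphisms** ([Sch, Th. 8.8], [SW, Th. 10.5.1]). Let $f:Y\to U$ be smooth and proper, with $U$ smooth. The $\mathbb L^j$ are de Rham local systems associated with the $\mathcal H^j$. The relative Hodge–de Rham spectral sequence degenerates, with locally free terms. The natural map $\mathrm Rf_*\mathbf Q_p\otimes\mathbb B_{\rm dR}\to \mathrm Rf_*\mathbb B_{\rm dR}$ is an isomorphism. For $U$ affinoid, the version with coefficients of [Bo1, Th. 1.8], proved in §6 there, gives

$$H^0(U_C,\mathbb L^j\otimes\mathbb B_{\rm dR})=H^0(U,\mathcal H^j)^{\nabla=0}\otimes_K\mathbf B_{\rm dR}.\tag{3}$$

Let $P$ be a bounded complex on $U_C$ whose cohomology sheaves are $\mathbf Q_p$-local systems. Tensoring (1) with $P$ gives maps

$$\partial_P:H^j(U_C,P\otimes\mathbb B_{\rm dR})\to H^{j+1}(U_C,P),$$

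functorial in $P$. By naturality of (1) and of the projection map, $\partial_{\mathrm Rf_*\mathbf Q_p}$ is the map $\partial$ of $Y$.

**(R4) Constructibility and Artin vanishing.** For $f$ proper, the $\mathrm R^jf_*\mathbf Z_p$ are Zariski-constructible $\mathbf Z_p$-sheaves [BH, Th. 1.6]. On an affinoid curve $U$ over $C$, Zariski-constructible $\mathbf Z/p^n$-sheaves have no cohomology in degrees $\ge2$ [GZ, Th. 4.4].

If $\mathcal F$ is a torsion-free Zariski-constructible $\mathbf Z_p$-sheaf on $U$, the groups $H^0(U,\mathcal F/p^n)$ are finite, and the transition maps between the $H^1(U,\mathcal F/p^n)$ are surjective. Hence $H^1(U,\mathcal F)=\varprojlim H^1(U,\mathcal F/p^n)$, and $H^a(U,\mathcal F)=0$ for $a\ge2$.

## 3. Restriction to a fibre

Let $f:X\to S$ be proper, with $X$ smooth and $H^*_{\rm dR}(X)$ finite dimensional. Here $S$ may have any dimension. Let $\mathcal A$ and $\mathcal I$ be the kernel and image of $\mathcal E^j(X)\to\mathcal E^j(X_s)$.

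**Lemma 1.** *Suppose $\mathcal A$ is acyclic. Then $H^1(\mathcal E^j(X))=H^1(\mathcal I)$, and this space has Dimension $(t_N(I^j)-t_H(I^j),-\delta_j)$. It vanishes if and only if $\delta_j=0$, if and only if $t_H(I^j)=t_N(I^j)$.*

*Proof.* The functor from $(\varphi,N)$-modules to bundles is exact. The image of the lattice at $\infty$ is $F^0(I^j\otimes\mathbf B_{\rm dR})$. So $\mathcal I$ is the bundle attached to $I^j$, and it has rank $\dim I^j$ and degree $t_H(I^j)-t_N(I^j)$.

Since $\mathcal I$ is a subsheaf of a trivial bundle, $\mathcal I\simeq\mathcal O^e\oplus\mathcal N$, where $\mathcal N$ has only negative slopes. As $H^1(\mathcal A)=0$, the map $H^0(\mathcal E^j(X))\to H^0(\mathcal I)=\mathbf Q_p^e$ is onto, and $H^1(\mathcal E^j(X))=H^1(\mathcal I)=H^1(\mathcal N)$. By (R1), the étale image in the definition of $\delta_j$ has dimension $e$. Thus

$$\operatorname{rk}\mathcal N=\delta_j,\qquad\deg\mathcal N=t_H(I^j)-t_N(I^j).$$

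Each of the three conditions says that $\mathcal N=0$. ∎

## 4. Dagger affinoid curves

In Lemmas 2 and 3, $U$ is a smooth geometrically connected affinoid curve over $K$, the morphism $f:Y\to U$ is proper with $Y$ smooth, and $s\in U(K)$.

**Lemma 2.** *Suppose $f$ is smooth. If $x\in H^j(Y_C,\mathbb B_{\rm dR})$ restricts to zero on $Y_{s,C}$, then $\partial x=0$.*

*Proof.* Put $P=\mathrm Rf_*\mathbf Q_p$. Restriction to the fibre factors as

$$H^j(U_C,P\otimes\mathbb B_{\rm dR})\to H^0(U_C,\mathbb L^j\otimes\mathbb B_{\rm dR})\to \mathbb L^j_s\otimes\mathbf B_{\rm dR}=H^j_{\rm dR}(Y_s)\otimes\mathbf B_{\rm dR}.$$

The second arrow is injective by (3), because a horizontal section is determined by its value at $s$. So the first arrow kills $x$, and $x$ comes from $H^j(U_C,(\tau_{\le j-1}P)\otimes\mathbb B_{\rm dR})$.

By functoriality of $\partial_P$, the class $\partial x$ comes from $H^{j+1}(U_C,\tau_{\le j-1}P)$. This group has a filtration by subquotients of the $H^a(U_C,\mathbb L^{j+1-a})$ with $a\ge2$. These vanish by (R4). ∎

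Now allow singular fibres, but assume that $f$ is smooth over $s$. The image of the non-smooth locus is Zariski closed and misses $s$, so it is finite. Choose $g\in\mathcal O(U)$ vanishing on it, with $g(s)=1$, and put $Z=\{g=0\}$. Let $U_m$ be the connected component of $s$ in $\{|g|\ge|p|^m\}$, and let $Y_m=f^{-1}(U_m)$. The $U_m$ are geometrically connected affinoids exhausting the connected curve $U\setminus Z$.

**Lemma 3.** *The kernel of $H^{j+1}(Y_C,\mathbf Q_p)\to\prod_mH^{j+1}(Y_{m,C},\mathbf Q_p)$ is finite dimensional.*

*Proof.* We work over $C$. Let $\mathcal F$ be $\mathrm R^jf_*\mathbf Z_p$ modulo torsion. It is lisse on $U\setminus Z$, say of rank $\rho$. By (R4) there is an exact sequence

$$0\to H^1(U,\mathcal F)[1/p]\to H^{j+1}(Y,\mathbf Q_p)\to H^0(U,\mathrm R^{j+1}f_*\mathbf Z_p)[1/p]\to0,$$

and likewise over each $U_m$. The last term is finite dimensional. It therefore suffices to bound the rank of the module $N$ of classes in $H^1(U,\mathcal F)$ that become torsion on every $U_m$.

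The groups $T_m=H^0(U_m,\mathcal F\otimes\mathbf Q_p/\mathbf Z_p)$ form a decreasing sequence of subgroups of $(\mathbf Q_p/\mathbf Z_p)^\rho$, so the sequence is stationary. The torsion of $H^1(U_m,\mathcal F)$ is a quotient of $T_m$. The divisible part of $T_m$ maps to zero, since $\varprojlim_n H^1(U_m,\mathcal F/p^n)$ has no nonzero divisible subgroup. Hence a single power $p^c$ kills the torsion of every $H^1(U_m,\mathcal F)$. Thus $p^cN$ restricts to zero on every $U_m$.

An $\mathcal F/p^n$-torsor that is trivial on every $U_m$ is trivial on $U\setminus Z$, because its sets of trivializations over the $U_m$ are finite and nonempty. So $p^cN\subset\varprojlim_n N_n$, where

$$N_n=\ker\big(H^1(U,\mathcal F/p^n)\to H^1(U\setminus Z,\mathcal F/p^n)\big).$$

Let $\iota:U\setminus Z\to U$ be the inclusion and put $\mathcal G=\iota_*\iota^*(\mathcal F/p^n)$. The group $H^1(U,\mathcal G)$ injects into $H^1(U\setminus Z,\mathcal F/p^n)$. The kernel and cokernel of $\mathcal F/p^n\to\mathcal G$ are supported on $Z$. Hence $N_n$ is a quotient of $\bigoplus_{z\in Z}\mathcal G_z$.

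Punctured discs are connected, so each $\mathcal G_z$ embeds in $(\mathbf Z/p^n)^\rho$. Thus $N_n$ is generated by $\rho|Z|$ elements for every $n$, and $\varprojlim N_n$ has rank at most $\rho|Z|$. ∎

**Proposition 4.** *If $S$ is a dagger affinoid base of dimension one, then $\mathcal A$ is acyclic.*

*Proof.* Let $A=\ker(H^j_{\rm dR}(X)\to H^j_{\rm dR}(X_s))$. Since $A$ is finite dimensional, it lifts to a subspace $A_h\subset H^j_{\rm dR}(X_h)$ for some $h$. The classes of $A_h\otimes\mathbf B_{\rm dR}$ in $H^j(X_{h,C},\mathbb B_{\rm dR})$ restrict to zero on $X_{s,C}$.

Take $U=S_h$ and $Y=X_h$. By Lemma 2, the space $\partial(A_h\otimes\mathbf B_{\rm dR})$ restricts to zero on every $Y_m$. By Lemma 3 it is finite dimensional over $\mathbf Q_p$. So $\partial(A\otimes\mathbf B_{\rm dR})$ is finite dimensional too.

The group $H^1(\mathcal A)$ is a quotient of $\widehat{\mathcal A}_\infty[1/t]=A\otimes\mathbf B_{\rm dR}$. Consider the exact sequence

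$$H^0(\mathcal I)\to H^1(\mathcal A)\to H^1(\mathcal E^j(X)).$$

By (2), the second map has finite-dimensional image. The space $H^0(\mathcal I)\subset H^j_{\text{ét}}(X_{s,C},\mathbf Q_p)$ is also finite dimensional. So $H^1(\mathcal A)$ is finite dimensional over $\mathbf Q_p$, which forces it to vanish. ∎

*Proof of Theorem A for dagger affinoid $S$.* Combine (R1), Lemma 1 and Proposition 4. If $f$ is smooth, the formula for $F^aI^j$ follows from [CNS, Lemma 4.2], which says that $H^j(X,\Omega_X^{\ge a})\to H^0(S,F^a\mathcal H^j)^{\nabla=0}$ is onto for any base of dimension one. The map $H^j(X_C,\mathbf Q_p)\to H^0(S_C,\mathbb L^j)$ is onto by (R4), which gives the formula for $\delta_j$. ∎

## 5. Stein bases

Let $S$ be a Stein base, and let $f:X\to S$ be proper with $X$ smooth. Choose a Stein exhaustion $S_1\Subset S_2\Subset\cdots$ by geometrically connected dagger affinoids containing $s$, and put $X_n=f^{-1}(S_n)$. The dagger and rigid cohomology towers are interleaved, so they have the same $\varprojlim$ and $\mathrm R^1\varprojlim$. Write $\Omega^{<a}=\Omega_X^\bullet/\Omega_X^{\ge a}$.

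**Lemma 5.** *Let $S$ have any dimension. Assume that $\mathrm R^1\varprojlim_nH^{j-1}(X_n,\Omega^{<a})=0$ for all $a$. Then $F^aH^j_{\rm dR}(X)=\varprojlim F^aH^j_{\rm dR}(X_n)$, and for $r\ge j$,*

$$\ker\pi^{r,j}(X)=\varprojlim H^0(\mathcal E^j(X_n)),\qquad \mathrm{Ob}^{r,j}(X)=\varprojlim H^1(\mathcal E^j(X_n)).$$

*The tower $H^0(\mathcal E^j(X_n))$ is Mittag-Leffler.*

*Proof.* The de Rham and Hyodo–Kato cohomologies of the $X_n$ are finite dimensional, so their towers are Mittag-Leffler. As in the Stein case of [CN5] and [Bo2, §7], it follows that $V=H^j_{\rm dR}(X)$, $\mathrm{DR}^j(X)$ and $\mathrm{HK}^{r,j}(X)$ are the limits of the corresponding groups for $X_n$. Put $V_n=H^j_{\rm dR}(X_n)$.

The hypothesis gives $H^j(X,\Omega^{<a})=\varprojlim H^j(X_n,\Omega^{<a})$. Since $F^aV$ is the kernel of $V\to H^j(X,\Omega^{<a})$, we get $F^aV=\varprojlim F^aV_n$. In particular $F^aV$ is closed in the Fréchet space $V$.

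The Čech $j$-cocycles of $\Omega^{\ge a}_X$ for a countable affinoid cover form a Fréchet space that surjects onto $F^aV$. By the open mapping theorem, this is an epimorphism of solid modules. So the image of $F^{r,j}(X)$ in $\mathrm{DR}^j(X)$ contains

$$\sum_{a=0}^rF^aV\otimes^\Box t^{r-a}\mathbf B^+_{\rm dR}=\varprojlim_n F^r(V_n\otimes\mathbf B_{\rm dR}^+).\tag{4}$$

To see the equality in (4), take the limit of the exact sequences of Mittag-Leffler towers

$$0\to\bigoplus_{a=1}^rF^aV_n\otimes t^{r-a+1}\mathbf B^+_{\rm dR}\to\bigoplus_{a=0}^rF^aV_n\otimes t^{r-a}\mathbf B^+_{\rm dR}\to F^r(V_n\otimes\mathbf B_{\rm dR}^+)\to0.$$

The image of $F^{r,j}(X)$ is also contained in (4), by [CNS, Prop. A.1] for the $X_n$. It follows that $\pi^{r,j}(X)=\varprojlim\pi^{r,j}(X_n)$.

The source and the kernel of $\pi^{r,j}(X_n)$ are spaces of sections of vector bundles on $\mathrm{FF}$. Such towers are Mittag-Leffler, by the argument of [Bo2, §7]: Banach–Colmez subspaces of these spaces have height $\ge0$, so the Dimensions along a decreasing chain stabilize. The tower of images of the $\pi^{r,j}(X_n)$ is then Mittag-Leffler as well. Hence the limit commutes with kernel and cokernel. ∎

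**Lemma 6.** *If $\dim S=1$, then $\mathrm R^1\varprojlim_nH^j(X_n,\Omega^{<a})=0$ for all $j$ and $a$.*

*Proof.* We use the rigid affinoids $S_n$ and Saito's induced $\mathcal D$-modules [Sa]. Let $\mathcal D$ be the sheaf of finite-order differential operators on $S$, and $\Theta$ the tangent sheaf. Put $R_n=\mathcal O(S_n)$, $D_n=\mathcal D(S_n)$ and $\Theta_n=\Theta(S_n)$. The ring $D_n$ is noetherian, and $D_n=R_n\oplus D_n\Theta_n$.

Define a complex $\mathcal K$ of right $f^{-1}\mathcal D$-modules by

$$\mathcal K^q=\Omega^q_X\otimes_{f^{-1}\mathcal O_S}f^{-1}\mathcal D\quad(q<a),\qquad d(\omega\otimes P)=d\omega\otimes P+(dT\wedge\omega)\otimes\partial_TP,$$

where $T$ is a local coordinate on $S$. The map $\omega\otimes P\mapsto P(1)\omega$ gives an exact sequence $0\to\mathcal K\otimes\Theta\to\mathcal K\to\Omega^{<a}\to0$. With $M^j_n=H^j(X_n,\mathcal K)$, we obtain

$$0\to M_n^j/M^j_n\Theta_n\to H^j(X_n,\Omega^{<a})\to\ker(M_n^{j+1}\otimes_{R_n}\Theta_n\to M^{j+1}_n)\to0.\tag{5}$$

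The modules $M_n^j$ are the abutment of a spectral sequence with terms $H^b(X_n,\Omega^q)\otimes_{R_n}D_n$. By Kiehl's finiteness theorem and flat base change, $M_n^j$ is finitely generated over $D_n$, and $M^j_n\otimes_{R_n}R_1=M^j_1$.

The right term of (5) is the space $L^{\nabla=0}$ for the noetherian left $D_n$-module $L=M_n^{j+1}\otimes\Theta_n$. The $D_n$-module $R_n$ is simple with endomorphism ring $K$. So $R_n\otimes_KL^{\nabla=0}$ injects into $L$, and $L^{\nabla=0}$ is finite dimensional.

For the left term, let $\mathcal K_k\subset\mathcal K$ be the subcomplex whose degree $q$ term uses operators of order $\le k+q$. The sheaf $\mathcal G_k=\mathrm R^jf_*\mathcal K_k$ is a coherent right $\mathcal O_S$-module, and $M_n^j=\varinjlim_k\mathcal G_k(S_n)$. Fix $k$ such that $\mathcal G_k(S_1)$ generates $M_1^j$ over $D_1$.

Put $Q_n=M^j_n/\mathcal G_k(S_n)D_n$. Then $Q_n\otimes_{R_n}R_1=0$, so $Q_n$ is a torsion $R_n$-module. It is therefore generated over $D_n$ by an $R_n$-submodule of finite $K$-dimension. Since $D_n=R_n\oplus D_n\Theta_n$, the space $Q_n/Q_n\Theta_n$ is finite dimensional, and there is an exact sequence

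$$\mathcal G_k(S_n)\to M_n^j/M_n^j\Theta_n\to Q_n/Q_n\Theta_n\to0.$$

The functor $\mathrm R^1\varprojlim$ is right exact. It vanishes on towers of finite-dimensional spaces, and it vanishes on $(\mathcal G_k(S_n))_n$ because $S$ is Stein. So it vanishes on both outer terms of (5). ∎

*Proof of Theorem A for Stein $S$.* By Lemma 6, Lemma 5 applies in all degrees. The subspaces $F^aI^j(X_n)$ of $H^j_{\rm dR}(X_s)$ decrease with $n$, so they stabilize. By Lemma 5 and the Mittag-Leffler property, their stable values are the $F^aI^j(X)$. The sheaves $\mathcal I(X_n)$ therefore stabilize too, say to $\mathcal I$.

By (R1) and Lemma 5, the images of $H^j(X_C,\mathbf Q_p)$ and $H^j(X_{n,C},\mathbf Q_p)$ in $H^j(X_{s,C},\mathbf Q_p)$ agree for large $n$. Thus $t_H$, $t_N$ and $\delta_j$ take the same values for $X$ and for $X_n$ with $n$ large. Lemma 5 and Proposition 4 give

$$\mathrm{Ob}^{r,j}(X)=\varprojlim H^1(\mathcal I(X_n))=H^1(\mathcal I).$$

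The theorem follows from Lemma 1 for $X_n$. The formulas for smooth $f$ pass to the limit. ∎

## 6. Projective families

Let $f:X\to S$ be smooth and proper over a base of any dimension. Treating the components of $X$ separately, we assume that $f$ has pure relative dimension $d$. Call $\eta\in H^2(X,\Omega_X^{\ge1})$ a *Lefschetz class* if

$$\eta^k:F^a\mathcal H^{d-k}\to F^{a+k}\mathcal H^{d+k}$$

is bijective for all $a\in\mathbf Z$ and $k\ge0$. The first Chern class of a relatively ample line bundle is a Lefschetz class, by hard Lefschetz on the fibres.

Filter $\Omega^\bullet_X$ by the images of $f^*\Omega_S^m\otimes\Omega_X^{\bullet-m}$. By (R3) and the acyclicity of coherent sheaves on $S$, we obtain spectral sequences with $d_1=\nabla$:

$$E_1^{m,q}(a)=\Gamma(S,\Omega^m_S\otimes F^{a-m}\mathcal H^q)\Rightarrow H^{m+q}(X,\Omega^{\ge a}),\tag{6}$$

$$E_1^{m,q}(a)=\Gamma(S,\Omega^m_S\otimes \mathcal H^q/F^{a-m})\Rightarrow H^{m+q}(X,\Omega^{<a}).\tag{7}$$

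**Lemma 7.** *If a Lefschetz class exists, then (6) and (7) degenerate at $E_2$. In particular, every horizontal section of $F^a\mathcal H^j$ comes from $F^aH^j_{\rm dR}(X)$.*

*Proof.* This is Deligne's argument [De], applied to the direct sum over all $a$. In both cases, cup product with $\eta$ gives maps $E_\ell^{m,q}(a)\to E_\ell^{m,q+2}(a+1)$ commuting with the differentials. The map $\eta^k:E_2^{m,d-k}(a)\to E_2^{m,d+k}(a+k)$ is bijective. So $\bigoplus_aE_2(a)$ is generated under $\eta$ by primitive classes, that is, by classes $x\in E_2^{m,d-k}(a)$ with $k\ge0$ and $\eta^{k+1}x=0$.

Suppose $E_\ell=E_2$ for some $\ell\ge2$, and let $x$ be such a class. Then $\eta^{k+\ell-1}d_\ell x=d_\ell\,\eta^{k+\ell-1}x=0$. But $d_\ell x$ lies in $E_2^{m+\ell,\,d-(k+\ell-1)}(a)$, on which $\eta^{k+\ell-1}$ is injective. Hence $d_\ell=0$. The last assertion is the surjectivity of the edge map onto $E_2^{0,j}(a)$ in (6). ∎

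*Proof of Theorem B.* We use three facts from [CNS, §4.3]. Restriction gives $H^j_{\rm dR}(X)\simeq H^j_{\rm dR}(X_s)$. The conjecture in degree $i$ holds if and only if this is a filtered isomorphism for $j=i-1,i$. The conjecture implies the constancy of these $\mathbb L^j$, which in turn implies $\theta_j=0$.

Conversely, if $\theta_j=0$, then $F^a\mathcal H^j$ is a subconnection of a trivial connection, so it is generated by horizontal sections. If a Lefschetz class exists, Lemma 7 shows that $F^aH^j_{\rm dR}(X)\to F^aH^j_{\rm dR}(X_s)$ is onto. This proves (1).

For (2) it remains to construct a Lefschetz class when $\theta_2=0$. Extend an ample class of $X_s$ to $\eta_0\in H^2_{\rm dR}(X)$. The corresponding horizontal section of $\mathcal H^2$ lies in $F^1$ at $s$. It lies in $F^1$ everywhere, because $F^1\mathcal H^2$ is horizontal. So $\eta_0$ maps to zero in $H^2(X,\mathcal O_X)=\Gamma(S,\mathcal H^2/F^1)$, and it lifts to some $\eta\in H^2(X,\Omega^{\ge1})$.

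The map $\eta^k:\mathcal H^{d-k}\to\mathcal H^{d+k}$ is horizontal and bijective at $s$, hence bijective. It sends the subbundle $F^a$ into the subbundle $F^{a+k}$. These have equal rank, as one sees at $s$. So $\eta$ is a Lefschetz class. ∎

Over a general base the connection need not be trivial, and we need one more step.

**Lemma 8.** *Let $f:Y\to U=\operatorname{Sp}R$ be smooth and projective, with $U$ a smooth geometrically connected affinoid. Suppose $\theta_b=0$. Then, after a finite extension of $K$, there is a finite étale cover of $U$ on which $\mathbb L^b$ is geometrically constant and $(\mathcal H^b,\nabla)$ is trivial.*

*Proof.* By relative GAGA [Co], $f$ comes from a smooth projective $R$-scheme. So it is pulled back from a smooth projective morphism $g$ over $T=\operatorname{Spec}R_0$, where $R_0\subset R$ is a finitely generated $K$-algebra. Since $R$ is normal, we may take $R_0$ normal. The variety $T$ is geometrically integral, and $\overline K(T)\subset\operatorname{Frac}(R\otimes_K\overline K)$.

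Let $W\subset\Omega^1_{\overline K(T)/\overline K}$ be the span of the matrix coefficients of the degree $b$ Higgs field of $g$. By hypothesis, $W$ pulls back to zero on $U$. We claim that $W=0$.

Descend $g$ and $T_{\overline K}$ to a countable algebraically closed subfield $k_0\subset\overline K$, and embed $k_0$ in $\mathbf C$. Suppose $W\ne0$. Then the period map of $\mathrm R^bg_*\mathbf Z$ on the smooth locus of $T_{\mathbf C}$ is nonconstant. By [BBT, Th. 1.1], it factors as a dominant algebraic morphism to a quasi-projective variety, followed by an analytic closed immersion. So there is a nonconstant $\phi\in\mathbf C(T)$ that is constant on the fibres of the period map.

The Higgs field is the differential of the period map, so $d\phi$ lies in the span of its matrix coefficients. Spread out $\phi$ and this relation over a finitely generated $k_0$-subalgebra of $\mathbf C$, and specialize at a general $k_0$-point. This gives a nonconstant $\phi\in k_0(T)$ with $d\phi\in W$. As a meromorphic function on $U$, it has zero differential, so it lies in $\overline K$. This contradiction proves the claim.

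The polarized integral variation $\mathrm R^bg_*\mathbf Z$ therefore has constant period map. Its monodromy group is discrete and contained in a compact group, so it is finite. Since $T$ is normal, the fundamental group of its smooth locus surjects onto that of $T_{\mathbf C}$. Hence $\mathrm R^bg_*\mathbf Q_p$ is trivialized by a finite étale cover of $T_{\overline K}$.

By proper base change and [Hu, Th. 3.7.2], the pullback of this cover trivializes $\mathbb L^b$ geometrically. The connection is then trivial on it by (3). ∎

*Proof of Theorem C.* The implication (2)⇒(3) is clear. If (3) holds, the $\theta_j$ with $j\le i$ vanish on the polydisc by Theorem B, and hence on all of $U$. This is (1).

Assume (1), and put $X=\mathcal X\times_US$. The Higgs fields of $f:X\to S$ vanish in degrees $\le i$. We show that $\mathrm{Ob}^{r,j}(X)=0$ for $j\le i$.

*Case 1: $S$ is dagger affinoid.* Fix a neighbourhood $S_h$. The étale Chern class of a relatively ample bundle satisfies hard Lefschetz on the local systems $\mathbb L^b$, as can be checked on one fibre. So Deligne's criterion [De, Th. 1.5] gives $\mathrm Rf_*\mathbf Q_p\simeq\bigoplus_b\mathbb L^b[-b]$ on $S_{h,C}$. By (R3), the map $\partial$ of $X$ in degree $j$ is the direct sum of the maps

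$$\partial_{\mathbb L^b}:H^{j-b}(S_C,\mathbb L^b\otimes\mathbb B_{\rm dR})\to H^{j-b+1}(S_C,\mathbb L^b),\qquad b\le j.$$

By Lemma 8, each of these $\mathbb L^b$ is a direct summand of $\nu_*\mathbf Q_p^{\,e}$ on $S_{h,C}$, for some $e$ and some finite étale cover $\nu$ of $S_h$. The map $\partial_{\nu_*\mathbf Q_p}$ over $S$ is the map $\partial$ of the dagger affinoid $\nu^{-1}(S)$. It vanishes by (R1) and (2). Hence $\partial=0$ for $X$ in degree $j$, and (2) shows that $\mathcal E^j(X)$ is acyclic.

*Case 2: $S$ is Stein.* By Case 1 it suffices to verify the hypothesis of Lemma 5. By Lemma 7, the tower $H^{j-1}(X_n,\Omega^{<a})$ has a finite filtration whose graded pieces are the terms $E_2^{m,q}(a)$ of (7) over $S_n$, with $m+q=j-1$. The Hodge filtration of $\mathcal H^q$ is horizontal. So, with $c=a-m-1$, there is an exact sequence

$$\Gamma(S_n,\Omega^m_S\otimes\operatorname{gr}^c\mathcal H^q)\to E_2^{m,q}(a)\to H^m_{\rm dR}(S_n,\mathcal H^q/F^c)\to0.$$

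Indeed, a section of $\Omega^m_S\otimes\mathcal H^q/F^{c+1}$ is a $d_1$-cocycle exactly when its image in $\Omega^m_S\otimes\mathcal H^q/F^c$ is closed. In both groups the coboundaries are the images of $\nabla\,\Gamma(S_n,\Omega_S^{m-1}\otimes\mathcal H^q)$.

The left tower has no $\mathrm R^1\varprojlim$, since $S$ is Stein. By Lemma 8 applied to $S_{n+1}$, the connection $\mathcal H^q/F^c$ becomes trivial on a finite étale cover of the dagger affinoid $S_n$. The trace map and [GK] then show that the right terms are finite dimensional. So $\mathrm R^1\varprojlim_n E_2^{m,q}(a)=0$, as required. ∎

## 7. Elliptic fibrations and two examples

*Proof of Corollary D.* If the $j$-invariant is constant, all Higgs fields vanish [CNS, Cor. 4.14], and Theorem C applies. Assume that it is nonconstant, so that $\theta_1\neq0$.

We have $\delta_0=\delta_2=0$. The line bundle $F^1\mathcal H^1$ has no nonzero horizontal section, so $t_H(I^1)=0$. By Theorem A, the conjecture holds if and only if $t_N(I^1)=0$. This is true if $I^1=0$. It is false if $\dim I^1=2$, that is, if the connection is trivial, because then $t_N(I^1)=1$.

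Suppose $\dim I^1=1$. Its slope is $0$ or $1$, and we must exclude slope $1$. The kernel of restriction to a fibre is independent of the fibre. So, if the slope is $1$, every classical fibre contains a $(\varphi,N)$-stable line of slope $1$ in $H^1_{\rm HK}$. This excludes supersingular and multiplicative reduction, so all fibres have potentially good ordinary reduction. In the dagger case the same holds over a neighbourhood of $S$, since a slightly larger dagger affinoid has the same $I^1$.

After adding a prime-to-$p$ level structure, the family is pulled back from the ordinary locus of a modular curve. There $\mathcal H^1$ has a canonical horizontal unit-root line subbundle, whose fibres are the slope $0$ parts [Ka, App. 2]. It descends to a horizontal line subbundle $\mathcal U\subset\mathcal H^1$ on $S$, with $\mathcal H^1/\mathcal U\simeq\mathcal U^{-1}$.

A generator of $I^1$ has slope $1$, so it does not lie in $\mathcal U$. It therefore trivializes the connection $\mathcal U^{-1}$. Then $\mathcal U$ is trivial too, and $\dim I^1=2$. This is a contradiction. ∎

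In both examples $p\ge5$, and $S'$ is the dagger affinoid $\{|u|=|u-1|=1\}$.

**Example 1: a nonconstant period map over the closed unit disc.** Let $X\to S'$ be the Legendre curve $y^2=x(x-1)(x-u)$. It has both ordinary and supersingular fibres. Its connection is therefore nontrivial, since otherwise all fibres would have isomorphic Hyodo–Kato cohomology. By Corollary D, $X$ satisfies the conjecture.

The rational function $T=u+u^p+(u(u-1))^{-p}$ satisfies $S'=\{|T|\le1\}$, and $dT/du$ is a unit on $S'$. So $T$ is a finite étale map from $S'$ to the closed unit dagger disc. The composite is a smooth projective family over that disc, with disconnected geometric fibres. Its Higgs field $\theta_1$ vanishes nowhere, yet its total space satisfies the conjecture.

**Example 2: Theorem A needs a one-dimensional base.** Let $D$ be the small dagger disc $\lambda=\lambda_0+p^2T$ of [CNS, §3.1], and let $E$ be the Legendre curve at $\lambda_0$. Over $S=D\times S'$ consider the elliptic curve

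$$X:\quad u(u-1)\,y^2=x(x-1)(x-\lambda).$$

Let $\chi$ be the nontrivial rank one connection attached to the double cover $w^2=u(u-1)$ of $S'$. As a connection, $\mathcal H^1=H^1_{\rm dR}(E)\otimes\chi$, so $I^1=0$. The class of the zero section spans $H^2(X_s)$ in both theories. Hence all the $\delta_j$ vanish.

The $(-1)$-eigenspace of the elliptic involution on $H^2_{\rm dR}(X)$ is

$$M=H^1_{\rm dR}(S,\mathcal H^1)=H^1_{\rm dR}(E)\otimes H^1_{\rm dR}(S',\chi),$$

and restriction to $\lambda=\lambda_0$ is injective on it. The second factor is a line, spanned by $du/w=d\log(2u-1+2w)$, so it has slope $1$. Thus $\dim M=2$ and $t_N(M)=3$.

A class in $F^2M$ is represented by a $\nabla$-closed section $(\alpha\,d\lambda+\beta\,du)\otimes\omega$, where $\omega$ generates $F^1\mathcal H^1$. The Kodaira–Spencer form is a unit times $d\lambda$, so closedness forces $\beta=0$. The class then restricts to zero on $\lambda=\lambda_0$. Hence $F^2M=0$, and $t_H(M)\le2$.

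So $\mathcal E^2(X)$ has a direct summand of negative degree. The variety $X$ violates the conjecture in degrees $2$ and $3$, although every $\delta_j$ is zero.
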